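\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\vn}{\varnothing}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\set}[1]{\{#1\}}

\title{Integer round-up property for h-perfect graphs\\ with a forbidden induced tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is h-perfect when non-negativity, clique and odd-hole inequalities suffice to describe its stable set polytope. It has the integer round-up property when, for all non-negative integer weights on its vertices, its weighted chromatic number is the ceiling of its weighted fractional chromatic number.

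Benchetrit proved this property for h-perfect line-graphs and for t-perfect claw-free graphs, and left open the case of all h-perfect claw-free graphs. We settle that case. More generally, we determine all trees $T$ such that every h-perfect graph without an induced $T$ has the property: they are the induced subgraphs of the fork and of the path on five vertices.

The proofs give a min-max formula for the weighted chromatic number of fork-free and of $P_5$-free h-perfect graphs, and a polynomial-time algorithm which finds an optimal weighted coloring of these graphs.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, undirected and simple. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. The \emph{claw} is $K_{1,3}$, the \emph{fork} is the claw with one edge subdivided once, and $P_n$ is the path on $n$ vertices.

A \emph{weight} on a graph $G$ is a vector $c\in\mathbb{Z}_+^{V(G)}$. Writing $\chi^S$ for the characteristic vector of a set $S$, the \emph{weighted chromatic number} of $(G,c)$ is
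\begin{equation}\label{eq-ip}
\chi(G,c)=\min\Big\{\sum_S y_S\colon\ \sum_S y_S\chi^S\geq c,\ \ y_S\in\mathbb{Z}_+\Big\},
\end{equation}
where $S$ ranges over the stable sets of $G$. The value of the linear relaxation of \eqref{eq-ip} is denoted $\chi_f(G,c)$. We say that $G$ has the \emph{integer round-up property} if $\chi(G,c)=\ceil{\chi_f(G,c)}$ for all weights $c$. By Baum and Trotter \cite{BT}, this is the same as the integer decomposition property of the stable set polytope of $G$.

The basic examples are the perfect graphs. Let $\omega(G,c)$ be the largest weight of a clique.

\begin{thm}[Lov\'asz \cite{Lov}]\label{thm-perfect}
If $G$ is perfect, then $\chi(G,c)=\omega(G,c)$ for every weight $c$.
\end{thm}

A graph is \emph{h-perfect} if its stable set polytope is cut out by the non-negativity, clique and odd-hole inequalities, and \emph{t-perfect} if it is in addition $K_4$-free. In an h-perfect graph, $\chi_f(G,c)$ can be computed in polynomial time \cite{GLS86}, so it is natural to ask when rounding it up gives $\chi(G,c)$. This can fail:

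\begin{thm}[Laurent, Seymour, see {\cite[p.~1207]{Sch}}]\label{thm-ls}
The complement of the line graph of the triangular prism is t-perfect and is not 3-colorable.
\end{thm}

On the positive side, Bruhn and Stein \cite{BS} showed that rounding up is exact for h-perfect claw-free graphs when all weights are 1. Benchetrit treated arbitrary weights in two subclasses:

\begin{thm}[Benchetrit \cite{Ben}]\label{thm-ben}
H-perfect line-graphs and t-perfect claw-free graphs have the integer round-up property.
\end{thm}

Whether this holds for all h-perfect claw-free graphs is left open in \cite{Ben}. Our first result answers the question, and contains both parts of theorem \ref{thm-ben}.

\begin{thm}\label{thm-claw}
Every h-perfect claw-free graph has the integer round-up property.
\end{thm}

In \cite{Ben}, t-perfect claw-free graphs are reduced to line graphs, using that their degrees are at most 4. There is no such bound once large cliques are allowed, and we make no reduction to line graphs. We show instead that each odd hole has a vertex whose neighborhood consists of two cliques with no edge between them, and that colorings can always be extended at such a vertex.

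Our main result goes beyond claw-free graphs, as far as is possible by excluding a tree.

\begin{thm}\label{thm-tree}
Let $T$ be a tree. The following statements are equivalent:
\begin{itemize}
\item[i)] every $T$-free h-perfect graph has the integer round-up property,
\item[ii)] $T$ is an induced subgraph of the fork or of $P_5$.
\end{itemize}
\end{thm}

The closest earlier results on these two classes concern $K_4$-free graphs without weights: t-perfect graphs are 3-colorable if they are $P_5$-free (Bruhn and Fuchs \cite{BF}) or fork-free (Cao and Wang \cite{CW}). Both statements are special cases of theorem \ref{thm-tree}. Our description of fork-free graphs around an odd hole parallels that of Cao and Wang. Their arguments use the absence of $K_4$, so we prove everything we need.

The integer round-up property is also known for series-parallel graphs (Kilakos and Marcotte \cite{KM}), more generally for graphs without an odd subdivision of $K_4$ (Gerards, see \cite[p.~1207]{Sch}), and for fuzzy circular interval graphs (Eisenbrand and Niemeier \cite{EN}). The journal version of \cite{Ben} gives a 3-colorable t-perfect graph which does not have it. For general t-perfect graphs, Chudnovsky, Cook, Davies, Oum and Tan \cite{CCDOT} proved that the chromatic number is bounded, and Novakovi\'c and Weltge \cite{NW} lowered the bound to 130.

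The paper is organized as follows. Section 2 fixes the terminology and lists some obstructions to h-perfection. Theorem \ref{thm-claw} is proved in Section 3 and used in Section 4 to obtain theorem \ref{thm-tree}. Section 5 contains the min-max formula and the coloring algorithm.

\section{Definitions and basic properties}

Let $G$ be a graph. We write $N(v)$ for the set of neighbors of $v$, put $N[v]=N(v)\cup\set{v}$, and abbreviate $\sum_{u\in U}x_u$ to $x(U)$. Paths and circuits are identified with their vertex sets. A stable set is \emph{maximal} if it is so under inclusion.

An \emph{odd hole} is an induced circuit $C$ of odd length at least 5, and we put $r(C)=(|C|-1)/2$. An \emph{odd antihole} is an induced subgraph whose complement is such a circuit. The graph $C_{10}^2$ is obtained from the circuit of length 10 by joining the vertices at distance 2.

Let $\STAB(G)$ be the convex hull of the vectors $\chi^S$, for $S$ stable. Thus $G$ is h-perfect if $\STAB(G)$ is the set of solutions of
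\begin{equation}\label{eq-h}
x\geq 0,\qquad x(K)\leq 1\ \ \text{for every clique $K$},\qquad x(C)\leq r(C)\ \ \text{for every odd hole $C$}.
\end{equation}
Setting coordinates to zero shows that induced subgraphs of h-perfect graphs are h-perfect.

Let $k\geq0$ be an integer. A \emph{$k$-coloring} of $(G,c)$ is a list of $k$ stable sets, possibly empty or repeated, whose characteristic vectors add up to $c$. Since subsets of stable sets are stable, a $k$-coloring exists exactly when $\chi(G,c)\leq k$. For the same reason, $c\in k\cdot\STAB(G)$ exactly when $\chi_f(G,c)\leq k$. We call a weight $c$ \emph{$k$-admissible} if $c(K)\leq k$ for every clique $K$ and $c(C)\leq k\cdot r(C)$ for every odd hole $C$.

\begin{prop}\label{prop-adm}
A graph $G$ is h-perfect and has the integer round-up property if and only if $(G,c)$ has a $k$-coloring for every $k$ and every $k$-admissible weight $c$.
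\end{prop}

\begin{proof}
If $G$ is h-perfect, then $c$ is $k$-admissible if and only if $\chi_f(G,c)\leq k$, so the condition is equivalent to the integer round-up property. It remains to see that the condition implies h-perfection. Let $x$ be a vertex of the polytope \eqref{eq-h} and take $k\geq1$ such that $kx$ is integral. Then $kx$ is $k$-admissible, and a $k$-coloring of $(G,kx)$ shows that $x\in\STAB(G)$.
\end{proof}

Let $C$ be an odd hole and $u\notin C$. We say that $u$ \emph{sees} an edge $e$ of $C$ if it is adjacent to both ends of $e$. If moreover $u$ has no other neighbor in $C$, it is a \emph{hat on $e$}. The hole is \emph{clean} if every vertex outside $C$ with a neighbor in $C$ is a hat. An \emph{odd ear} of $C$ is an induced path $q_0q_1\ldots q_{2s}$ of $G-C$ such that:
\begin{itemize}
\item either $s=0$ and $q_0$ sees at least two edges of $C$,
\item or $s\geq1$, the ends $q_0$ and $q_{2s}$ are hats on different edges of $C$, and the inner vertices have no neighbor in $C$.
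\end{itemize}
These are familiar obstructions. For $s\geq 1$, the hole and its ear form the line graph of one of the graphs excluded by Cao and Nemhauser \cite{CN}. For $s=0$, the vector in the next proof is the one used in \cite{Ben}.

\begin{prop}\label{prop-obst}
An h-perfect graph has no odd hole with an odd ear, no odd antihole with at least 7 vertices and no induced $C_{10}^2$.
\end{prop}

\begin{proof}
For each of these graphs, we give a solution of \eqref{eq-h} whose sum of coordinates exceeds the size of every stable set.

Let $Q=q_0\ldots q_{2s}$ be an odd ear of $C$ and consider $G[C\cup Q]$. Put $r=r(C)$ and $\varepsilon=1/|C|$. Let $x$ be $(1-\varepsilon)/2$ on $C$, $\varepsilon$ on the $q_i$ with $i$ even, and $1-\varepsilon$ on the $q_i$ with $i$ odd. Then $x(C)=r$ and $x(Q)=s+\varepsilon$. A clique is either contained in $Q$, or consists of at most two vertices of $C$ and at most one end of $Q$. So the clique inequalities hold. An odd hole $D\neq C$ meets $Q$. As each vertex of $D$ has two non-adjacent neighbors in $D$, it contains all of $Q$. Hence $D$ has $2t$ vertices in $C$ for some $t\geq1$, and
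\[ x(D)=s+\varepsilon+t(1-\varepsilon)\leq s+t=r(D). \]
Thus $x$ satisfies \eqref{eq-h}, and its sum exceeds $r+s$. A stable set with more than $r+s$ vertices would contain $q_0$, $q_{2s}$ and $r$ vertices of $C$. These $r$ vertices cover all edges of $C$ but one, so one of them would be adjacent to $q_0$ or $q_{2s}$, which is impossible.

Each of the other graphs has clique number $\omega\geq3$ and more than $\alpha\omega$ vertices, where $\alpha$ is its stability number. So the constant vector $1/\omega$ is as required.
\end{proof}

Finally, let $X$ and $Y$ be stable sets and let $K$ be the vertex set of a union of components of $G[X\Delta Y]$. Then $X\Delta K$ and $Y\Delta K$ are stable, and their characteristic vectors add up to $\chi^X+\chi^Y$. This is the classical Kempe change, which we call \emph{exchanging $X$ and $Y$ on $K$}.

\section{H-perfect claw-free graphs}

In part 3.1 we state a more precise form of theorem \ref{thm-claw} and derive it from two lemmas. These are proved in parts 3.2 and 3.3.

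\subsection{Reduction to flat vertices}

\begin{thm}\label{thm-char}
Let $G$ be a claw-free graph. The following statements are equivalent:
\begin{itemize}
\item[i)] $G$ is h-perfect,
\item[ii)] $G$ has no odd hole with an odd ear, no odd antihole with at least 7 vertices and no induced $C_{10}^2$,
\item[iii)] $(G,c)$ has a $k$-coloring for every $k$ and every $k$-admissible weight $c$.
\end{itemize}
\end{thm}

Theorem \ref{thm-claw} follows from this and proposition \ref{prop-adm}. The new content lies in iii). The equivalence of i) and ii) is a byproduct, in the line of the characterizations of h-perfect line-graphs \cite{CN} and of t-perfect claw-free graphs \cite{BS}. It is also close to work of Bianchi, Escalante, Nasini and Wagler \cite{BENW} on the Lov\'asz--Schrijver operator, where similar obstructions are obtained from decomposition theorems and facet descriptions for claw-free graphs. We need only the following case of the strong perfect graph theorem.

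\begin{thm}[Parthasarathy, Ravindra \cite{PR}]\label{thm-pr}
A claw-free graph with no odd hole and no odd antihole is perfect.
\end{thm}

A vertex $v$ is \emph{flat} if $N(v)$ is the union of two disjoint, possibly empty, cliques with no edge between them.

\begin{lem}\label{lem-flat}
Let $G$ be a claw-free and $C_{10}^2$-free graph whose odd holes are all clean. Then every odd hole of $G$ contains a flat vertex.
\end{lem}

\begin{lem}\label{lem-extend}
Let $G$ be a graph whose odd holes are all clean and have no odd ear. Let $c$ be a $k$-admissible weight and let $v$ be a flat vertex with $c_v\geq1$. If $(G,c-\chi^{\set{v}})$ has a $k$-coloring, then so does $(G,c)$.
\end{lem}

\begin{proof}[Proof of theorem \ref{thm-char}]
Propositions \ref{prop-adm} and \ref{prop-obst} give iii)$\Rightarrow$i)$\Rightarrow$ii). We prove ii)$\Rightarrow$iii) by induction on $c(V(G))$. Since ii) is inherited by induced subgraphs, we may delete the vertices of weight zero. If $G$ has no odd hole, then theorems \ref{thm-pr} and \ref{thm-perfect} give a $k$-coloring.

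Otherwise, let $C$ be any odd hole and $u\notin C$. Since $G$ is claw-free, each neighbor of $u$ in $C$ is an end of an edge seen by $u$. By ii), $u$ sees at most one edge. So all odd holes are clean, and lemma \ref{lem-flat} provides a flat vertex $v$. The weight $c-\chi^{\set v}$ is $k$-admissible, and we conclude by induction and lemma \ref{lem-extend}.
\end{proof}

\subsection{Proof of lemma \ref{lem-flat}}

\begin{proof}
Let $C=v_0v_1\ldots v_{n-1}$ be an odd hole, with indices modulo $n$, and let $A_i$ be the set of hats on $v_iv_{i+1}$. Each $A_i$ is a clique, since two non-adjacent vertices of $A_i$ would form a claw with $v_i$ and $v_{i-1}$. As $C$ is clean, $N(v_i)$ is the union of the cliques $A_{i-1}\cup\set{v_{i-1}}$ and $A_i\cup\set{v_{i+1}}$. An edge between these cliques must join $A_{i-1}$ to $A_i$, and we call it a \emph{bypass} of $v_i$.

Suppose that no vertex of $C$ is flat, so that every $v_i$ has a bypass. We first claim:
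\begin{equation}\label{eq-bypass}
\text{\emph{bypasses of two distinct non-adjacent vertices of $C$ are always joined by an edge.}}
\end{equation}
Otherwise, replacing these two vertices with their bypasses turns $C$ into a hole of length $n+2$. Each replaced vertex has four neighbors in this odd hole, which is therefore not clean.

Next, for every odd $d$ with $3\leq d\leq n-2$:
\begin{equation}\label{eq-long}
\text{\emph{no vertex of $A_i$ has neighbors in both $A_{i+1}$ and $A_{i+d}$.}}
\end{equation}
Indeed, if $a\in A_i$ is adjacent to $b\in A_{i+d}$, then $av_{i+1}\ldots v_{i+d}b$ is an odd hole. A neighbor of $a$ in $A_{i+1}$ would have the three neighbors $a,v_{i+1},v_{i+2}$ in it.

Let $L_i$ be the set of vertices of $A_i$ with a neighbor in $A_{i-1}$, and $R_i$ the set of those with a neighbor in $A_{i+1}$. All these sets are non-empty. We show that:
\begin{equation}\label{eq-LR}
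\text{\emph{every vertex of $L_i$ is adjacent to every vertex of $R_{i+1}$.}}
\end{equation}
We may take $i=1$. Let $y\in L_1$ have the neighbor $x\in A_0$ and let $y'\in R_2$ have the neighbor $x'\in A_3$. Then $xy$ and $y'x'$ are bypasses of $v_1$ and $v_3$. By \eqref{eq-long} with $d=3$, the vertices $x$ and $x'$ are not adjacent, so $\set{x,x',v_2}$ is stable. Both $y$ and $y'$ already have two neighbors in this set. As $G$ is claw-free, neither $yx'$ nor $xy'$ is an edge. By \eqref{eq-bypass}, $yy'$ is an edge, as claimed.

It follows that $L_i\se R_i$ and $R_{i+1}\se L_{i+1}$ for all $i$, hence $L_i=R_i$. Choose $w_i\in L_i$ for each $i$. By \eqref{eq-LR}, each $w_iw_{i+1}$ is an edge. There is no other edge among the $w_i$: if $j\notin\set{i-1,i,i+1}$, then one of $j-i$ and $i-j$ is congruent modulo $n$ to an odd $d$ with $3\leq d\leq n-2$, and \eqref{eq-long} applies.

If $n\geq7$, the bypasses $w_0w_1$ and $w_3w_4$ contradict \eqref{eq-bypass}. If $n=5$, the vertices $v_0,w_0,v_1,w_1,\ldots,v_4,w_4$ induce $C_{10}^2$, which is again a contradiction.
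\end{proof}

\subsection{Proof of lemma \ref{lem-extend}}

We borrow two ideas from the edge-coloring argument of \cite[Section 3]{Ben}: two colors close an odd hole through the uncolored element, and a bicolored path which leaves this hole and returns to it gives an obstruction. We use them to recolor three stable sets at once, treating the hole and the rest of the graph separately.

\begin{proof}
Put $c'=c-\chi^{\set v}$ and let $\mathcal F$ be a $k$-coloring of $(G,c')$. If a member of $\mathcal F$ avoids $N[v]$, we add $v$ to it and are done. So assume that all members meet $N[v]$.

Let $K_1$ and $K_2$ be the two cliques which form $N(v)$. Since $c'(K_2\cup\set v)\leq k-1$, some $A\in\mathcal F$ avoids $K_2\cup\set v$. Thus $A\cap N[v]=\set a$ with $a\in K_1$. Likewise, some $B\in\mathcal F$ satisfies $B\cap N[v]=\set b$ with $b\in K_2$. If $a$ and $b$ lie in different components of $G[A\Delta B]$, then exchanging on the component of $a$ produces a member which avoids $N[v]$, and we are done again.

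Otherwise, take a shortest path from $a$ to $b$ in $G[A\Delta B]$. Its length is odd, and is at least 3 because $v$ is flat. Together with $v$, it forms an odd hole $C$. Put $r=r(C)$. Each of $A$ and $B$ has $r$ vertices in $C$. Since $c'(C)\leq kr-1$, there is a third member $M\in\mathcal F$ with
\[ |M\cap C|\leq r-1. \]
Let $A^\circ=A\sm C$, $B^\circ=B\sm C$ and $M^\circ=M\sm C$. It suffices to find a 3-coloring of the weight
\begin{equation}\label{eq-three}
\chi^A+\chi^B+\chi^M+\chi^{\set v}=\big(\chi^C+\chi^{M\cap C}\big)+\big(\chi^{A^\circ}+\chi^{B^\circ}+\chi^{M^\circ}\big),
\end{equation}
as it can then replace $A$, $B$ and $M$ in $\mathcal F$.

\medskip
\noindent\emph{Coloring the hole.}
Call an edge of $C$ \emph{free} if it has no end in $M$. There are at least $2r+1-2(r-1)=3$ free edges. List the vertices of $C$ in cyclic order, writing each vertex of $M\cap C$ twice in succession. For at most two free edges, insert one blank between their ends, so that the length of the cyclic list becomes a multiple of 3. Label its entries $1,2,3,1,2,3,\ldots$ and let $T_j$ be the set of vertices which receive label $j$.

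For each edge of $C$, the occurrences of its two ends lie within three consecutive entries, so they have distinct labels. Hence $T_1,T_2,T_3$ is a 3-coloring of $\chi^C+\chi^{M\cap C}$.

\medskip
\noindent\emph{Coloring the other vertices.}
We have:
\begin{equation}\label{eq-far}
\text{\emph{no vertex of $A^\circ\cup B^\circ$ has a neighbor in $C$.}}
\end{equation}
Indeed, such a vertex of $A^\circ$ would be a hat on an edge with no end in $A$. The only such edge is $vb$, and this contradicts $A\cap N[v]=\set a$. The argument for $B^\circ$ is symmetric.

Let $H$ be the set of vertices of $M^\circ$ with a neighbor in $C$. Each $h\in H$ is a hat on a free edge. The ends of this edge carry two labels in total, and we let $\ell(h)$ be the third one. Let $X,Y\se A^\circ\cup B^\circ\cup M^\circ$ be any two stable sets with $Y\cap H=\vn$. We claim:
\begin{equation}\label{eq-comp}
\text{\emph{vertices of $H$ in the same component of $G[X\Delta Y]$ have the same value of $\ell$.}}
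\end{equation}
If not, let $Q$ be a shortest path of $G[X\Delta Y]$ between two vertices of $H$ with different values of $\ell$. It is induced, and its ends are hats on different edges. By minimality, no inner vertex of $Q$ is in $H$, so none has a neighbor in $C$, by \eqref{eq-far}. Both ends are in $X\sm Y$, so $Q$ has an odd number of vertices. Thus $Q$ is an odd ear of $C$, a contradiction.

Now exchange $M^\circ$ and $A^\circ$ on the components which contain some $h\in H$ with $\ell(h)=1$. By \eqref{eq-far} and \eqref{eq-comp}, $A^\circ$ becomes a set $U_1$ with $U_1\cap H=\ell^{-1}(1)$, and $M^\circ$ becomes a set $X$ with $X\cap H=H\sm\ell^{-1}(1)$. Then exchange $X$ and $B^\circ$ on the components which contain some $h\in H$ with $\ell(h)=2$. This turns $B^\circ$ and $X$ into sets $U_2$ and $U_3$. By \eqref{eq-comp} again, we have a 3-coloring $U_1,U_2,U_3$ of $\chi^{A^\circ}+\chi^{B^\circ}+\chi^{M^\circ}$ such that $U_j\cap H=\ell^{-1}(j)$ for each $j$.

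By the definition of $\ell$, there is no edge between $T_j$ and $U_j$. So the three sets $T_j\cup U_j$ are stable and form a 3-coloring of \eqref{eq-three}.
\end{proof}

\section{H-perfect fork-free and $P_5$-free graphs}

We turn to theorem \ref{thm-tree}. Part 4.1 explains the method and deduces the theorem from three lemmas, which are proved in parts 4.2 to 4.4.

\subsection{Outline of the proof}

Here we remove one color at a time from a fractional coloring. A stable set used by a fractional coloring is tight for every inequality which is tight for $c$. When all odd holes have length 5, the only remaining difficulty comes from holes whose weight is one below the bound. It disappears under the following condition on a graph:
\begin{equation}\tag{P}\label{eq-P}
\begin{minipage}{0.8\textwidth}\em
every odd hole has length 5 and meets every maximal stable set with at least three vertices.
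\end{minipage}
\end{equation}

\begin{lem}\label{lem-peel}
Let $G$ be a non-empty h-perfect graph satisfying \eqref{eq-P} and let $c$ be a $k$-admissible weight with no zero coordinate. Then $G$ has a maximal stable set $S$ such that $c-\chi^S$ is $(k-1)$-admissible.
\end{lem}

\begin{lem}\label{lem-p5}
Every $P_5$-free h-perfect graph satisfies \eqref{eq-P}.
\end{lem}

\begin{lem}\label{lem-fork}
Every connected fork-free h-perfect graph is claw-free or satisfies \eqref{eq-P}.
\end{lem}

\begin{proof}[Proof of theorem \ref{thm-tree}]
For ii)$\Rightarrow$i), let $G$ be an h-perfect graph which is fork-free or $P_5$-free, and let $c$ be $k$-admissible. By proposition \ref{prop-adm}, we have to find a $k$-coloring. We use induction on $c(V(G))$. Deleting the vertices of weight zero and coloring the components separately, we may assume that $G$ is connected and non-empty and that $c$ has no zero coordinate. If $G$ is claw-free, theorem \ref{thm-char} applies. Otherwise $G$ satisfies \eqref{eq-P}, by lemma \ref{lem-p5} or \ref{lem-fork}. Let $S$ be given by lemma \ref{lem-peel}. By induction $(G,c-\chi^S)$ has a $(k-1)$-coloring, to which we add $S$.

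For i)$\Rightarrow$ii), let $G$ be the graph of theorem \ref{thm-ls}. It has no $K_4$, so the all-1 weight is 3-admissible, and therefore $G$ does not have the integer round-up property. By i), $T$ is an induced subgraph of $G$. Now $G$ is 4-regular with 9 vertices and 18 edges. Deleting three vertices leaves at least 6 edges on 6 vertices, hence a circuit. So $T$ has at most 5 vertices. Moreover, a stable set of $G$ is a set of pairwise incident edges of the prism, so it has at most 3 elements. Thus $T\neq K_{1,4}$. Every other tree with at most 5 vertices is an induced subgraph of the fork or of $P_5$.
\end{proof}

\subsection{Proof of lemma \ref{lem-peel}}

\begin{proof}
Since $G$ is h-perfect, $c\in k\cdot\STAB(G)$. Write $c=\sum_{i=1}^m\lambda_i\chi^{S_i}$, where the $S_i$ are stable, the $\lambda_i$ are positive and $\sum_i\lambda_i=k$. Let $S_1$ be a largest of the $S_i$, and extend it to a maximal stable set $S$. The vector $c-\chi^S$ is non-negative by the assumption on $c$.

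A clique $K$ with $c(K)=k$ meets every $S_i$, so it meets $S$. An odd hole $C$ with $c(C)=2k$ has two vertices in every $S_i$, so it has two in $S$. It remains to show that $S$ meets every odd hole $C$ with $c(C)=2k-1$.

Suppose that $S\cap C=\vn$. By \eqref{eq-P}, $|S|\leq2$. Hence every $S_i$ has at most two vertices, and $c(V(G))\leq 2k$. On the other hand, $S$ is maximal, so every vertex of $C$ has a neighbor in $S$. By proposition \ref{prop-obst}, no vertex is adjacent to all of $C$, and so $|S|=2$. Therefore $c(V(G))\geq c(C)+c(S)\geq2k+1$, a contradiction.
\end{proof}

\subsection{Proof of lemma \ref{lem-p5}}

Given a hole $C=v_0v_1v_2v_3v_4$, the \emph{trace} of a vertex $u\notin C$ is the set of indices $i$ modulo 5 such that $u$ is adjacent to $v_i$.

\begin{proof}
Odd holes of length at least 7 contain an induced $P_5$. So let $C=v_0\ldots v_4$ be a hole. By proposition \ref{prop-obst}, a vertex $u\notin C$ sees at most one edge of $C$. Its trace is not $\set i$ or $\set{i,i+1}$, as $uv_iv_{i-1}v_{i-2}v_{i-3}$ would be an induced path. Hence every non-empty trace has the form $\set{i-1,i+1}$ or $\set{i,i+2,i+3}$.

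Suppose that a maximal stable set $S$ avoids $C$. Then every vertex of $C$ has a neighbor in $S$, and we find an induced $P_5$.

If no vertex of $S$ has a trace of size 3, then the traces $\set{i-1,i+1}$ occur in $S$ for at least three values of $i$. Two of these values are consecutive, so we may assume that $x,x'\in S$ have traces $\set{4,1}$ and $\set{0,2}$. Then $xv_4v_3v_2x'$ is an induced path.

So we may assume that some $y\in S$ has trace $\set{0,2,3}$. A vertex $w\in S$ adjacent to both $v_1$ and $v_4$ is non-adjacent to $v_2$ or to $v_3$, say to $v_2$ by symmetry, and then $yv_2v_1wv_4$ is an induced path. If there is no such vertex, let $w,w'\in S$ be neighbors of $v_1$ and $v_4$ respectively. The trace of $w$ is $\set{1,3}$ or $\set{0,1,3}$, and that of $w'$ is $\set{2,4}$ or $\set{0,2,4}$. Then $wv_1v_2w'v_4$ is an induced path.
\end{proof}

\subsection{Proof of lemma \ref{lem-fork}}

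We write $(a;x,y,z)$ for an induced claw with \emph{center} $a$ and \emph{leaves} $x,y,z$. A vertex outside $N[a]$ with exactly one neighbor among the leaves forms a fork with this claw. So in a fork-free graph:
\begin{equation}\label{eq-F}
\text{\emph{a vertex adjacent to exactly one leaf of an induced claw is adjacent to its center.}}
\end{equation}
The next two propositions, and claims \eqref{eq-Y} and \eqref{eq-Z} below, have counterparts for $K_4$-free graphs in \cite[Section 2]{CW}.

\begin{prop}\label{prop-clean}
A connected fork-free graph with a clean odd hole is claw-free.
\end{prop}

\begin{proof}
Let $C=v_0\ldots v_{n-1}$ be a clean odd hole. Two hats $h,h'$ on the same edge, say $v_0v_1$, are adjacent: otherwise $(v_0;h,h',v_{-1})$ and $v_{-2}$ form a fork. So the neighborhood of each $v_i$ is a union of two cliques. Suppose that there is an induced claw, with center $a$ and set of leaves $L$. Then $a\notin C$. We claim:
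\begin{equation}\label{eq-leaf}
\text{\emph{no induced claw has a leaf in $C$.}}
\end{equation}
Otherwise we may assume that $v_0\in L$ and that $a$ is a hat on $v_0v_1$. The other two leaves are then outside $C$, and none of $v_{-1},v_{-2},v_{-3}$ is adjacent to $a$. By \eqref{eq-F}, $v_{-1}$ has a second neighbor $y\in L$, which must be a hat on $v_{-1}v_{-2}$. By \eqref{eq-F} again, $v_{-2}$ is adjacent to the third leaf $z$. As $y$ and $z$ are not hats on the same edge, $z$ is a hat on $v_{-2}v_{-3}$. But then $v_{-3}$ contradicts \eqref{eq-F}. This proves \eqref{eq-leaf}.

Let $E$ be the set of edges of $C$ which carry a hat from $L$. Each of them carries only one, so $E$ is a union of vertex-disjoint paths with at most three edges in total. By \eqref{eq-F}, the two ends of such a path are adjacent to $a$, and hence to each other. Since $n\geq5$, the path is a single edge and $a$ is a hat on it. So $|E|\leq 1$, and $E=\vn$ unless $a$ is a hat. But if $a$ were a hat, a neighbor of $a$ in $C$ and two leaves with no neighbor in $C$ would contradict \eqref{eq-leaf}. Therefore no vertex of the claw lies in $C$ or has a neighbor in $C$.

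Let $p_0p_1\ldots p_m$ be a shortest path from the claw to $C$, so that $m\geq2$. If $m=2$, let $p_3$ be the neighbor of $p_2$ in $C$ which is not adjacent to the hat $p_1$. In all cases, $p_1p_2p_3$ is an induced path disjoint from the claw, and only $p_1$ has a neighbor in the claw. If $p_1$ has two neighbors $x,y\in L$, then $(p_1;x,y,p_2)$ and $p_3$ form a fork. Otherwise $p_1$ has two non-neighbors $y,z\in L$, and is adjacent to $a$ by \eqref{eq-F}. Then $(a;y,z,p_1)$ and $p_2$ form a fork.
\end{proof}

\begin{prop}\label{prop-trace}
Let $C$ be an odd hole of a fork-free h-perfect graph, and let $u\notin C$ have a neighbor in $C$. If $u$ is not a hat, then $C$ has length 5 and the trace of $u$ has the form $\set{i,i+2,i+3}$.
\end{prop}

\begin{proof}
Let $C=v_0\ldots v_{n-1}$. By proposition \ref{prop-obst}, $u$ sees at most one edge of $C$. As it is not a hat, we may assume that it is adjacent to $v_0$ and to neither $v_1$ nor $v_{-1}$. Applying \eqref{eq-F} to $(v_0;u,v_1,v_{-1})$ shows that $u$ is adjacent to $v_2$ and $v_{-2}$. This proves the statement if $n=5$. If $n\geq7$, applying \eqref{eq-F} to $(u;v_0,v_2,v_{-2})$ shows that $u$ is also adjacent to $v_3$ and $v_{-3}$. Then $u$ sees two edges of $C$, a contradiction.
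\end{proof}

\begin{proof}[Proof of lemma \ref{lem-fork}]
Let $G$ be a connected fork-free h-perfect graph with an induced claw, and let $C$ be an odd hole. By proposition \ref{prop-clean}, $C$ is not clean. By proposition \ref{prop-trace}, we can write $C=v_0\ldots v_4$ and partition $V(G)\sm C$ into:
\begin{itemize}
\item the sets $H_i$ of vertices with trace $\set{i+2,i+3}$,
\item the sets $Y_i$ of vertices with trace $\set{i,i+2,i+3}$, which are not all empty,
\item the set $Z$ of vertices with empty trace.
\end{itemize}
We claim that for every $y\in Y_i$:
\begin{equation}\label{eq-Y}
\begin{minipage}{0.8\textwidth}\em
$y$ has no neighbor in $H_i\cup Z$, and is adjacent to every vertex of $Y_{i+2}\cup Y_{i+3}$ and of $H_j$ for $j\neq i$.
\end{minipage}
\end{equation}
Take $i=0$. The statements on $Z$, $H_0$, $H_1$ and $H_4$ follow from \eqref{eq-F} applied to $(v_0;y,v_1,v_4)$. If $u\in H_3\cup Y_3$ is not adjacent to $y$, then $(v_0;y,u,v_4)$ and $v_2$ form a fork. The case of $H_2\cup Y_2$ is symmetric.

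Next, we show that:
\begin{equation}\label{eq-Z}
Z=\vn.
\end{equation}
Otherwise, by connectivity and \eqref{eq-Y}, some $z\in Z$ is adjacent to a hat $h$. We may assume that there is a vertex $y\in Y_0$. If $h\in H_0$, then $(v_2;v_1,y,h)$ and $z$ form a fork. If not, we may assume by symmetry that $h\in H_3\cup H_4$, and then $(h;v_1,y,z)$ and $v_3$ form a fork.

Now suppose that a maximal stable set $S$ with $|S|\geq3$ avoids $C$. Every vertex of $C$ has a neighbor in $S$. By \eqref{eq-Z}, there are two cases.

\medskip
\noindent\emph{Case 1: $S$ contains only hats.}
We may assume that there is a vertex $y\in Y_0$. Let $h,h'\in S$ be neighbors of $v_1$ and $v_4$ respectively. Then $h\in H_3\cup H_4$ and $h'\in H_1\cup H_2$, so both are adjacent to $y$. Let $h''$ be a third vertex of $S$. If $h''\in H_0$, then $(v_2;v_1,y,h'')$ and $h'$ form a fork. Otherwise $h''$ is adjacent to $y$ and to exactly one of $v_1$ and $v_4$. The other of these two vertices forms a fork with $(y;h,h',h'')$.

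\medskip
\noindent\emph{Case 2: $S$ meets some $Y_i$.}
By \eqref{eq-Y}, $S\se Y_{i-1}\cup Y_i\cup Y_{i+1}\cup H_i$. A neighbor of $v_{i+1}$ in $S$ must lie in $Y_{i-1}$ or $Y_{i+1}$. After renumbering, $S$ therefore meets both $Y_0$ and $Y_1$, and \eqref{eq-Y} gives $S\se Y_0\cup Y_1$. Choose three vertices of $S$, including one of $Y_0$ and one of $Y_1$. They are the leaves of an induced claw with center $v_3$. Those in $Y_0$ are adjacent to $v_0$ and not to $v_1$, and those in $Y_1$ are adjacent to $v_1$ and not to $v_0$. So one of $v_0$ and $v_1$ is adjacent to exactly one leaf, which contradicts \eqref{eq-F}.

\medskip
Both cases are impossible, so $G$ satisfies \eqref{eq-P}.
\end{proof}

\section{Min-max formula and algorithmic remarks}

Let $\Gamma(G,c)$ be the maximum of $c(C)/r(C)$ over the odd holes $C$ of $G$, and 0 if there is none. Theorem \ref{thm-tree} and proposition \ref{prop-adm} extend the formula of \cite{Ben}:

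\begin{cor}
Let $G$ be an h-perfect graph which is fork-free or $P_5$-free. For every weight $c$:
\[ \chi(G,c)=\max\big(\omega(G,c),\ceil{\Gamma(G,c)}\big). \]
\end{cor}

For the all-1 weight we have $\Gamma\leq5/2$. So the chromatic number of such a graph is at most $\max(\omega,3)$, where $\omega$ is its clique number. This includes the 3-colorability theorems of \cite{BS,BF,CW}.

The algorithm of \cite{Ben} computes the value $\chi(G,c)$ for the graphs of theorem \ref{thm-ben}. Our proofs also produce a coloring, in the larger classes. Weights are encoded in binary, and a coloring is given as a list of stable sets with multiplicities.

\begin{cor}
Given an h-perfect graph $G$ which is fork-free or $P_5$-free and a weight $c$, a coloring of $(G,c)$ with $\chi(G,c)$ colors can be found in polynomial time.
\end{cor}

\begin{proof}
Let $n=|V(G)|$. Linear functions can be optimized in polynomial time over the stable set polytope of an h-perfect graph \cite{GLS86}. By \cite[Chapter 6]{GLS88}, one can therefore test membership in this polytope, and write any of its rational points as a convex combination of at most $n+1$ vertices, in polynomial time.

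By binary search, find the least integer $k$ with $c\in k\cdot\STAB(G)$. Write $c=\sum_i\lambda_i\chi^{S_i}$ with at most $n+1$ stable sets $S_i$, where $\lambda_i\geq0$ and $\sum_i\lambda_i=k$, and take $\lfloor\lambda_i\rfloor$ copies of each $S_i$. The remaining weight is integral and $k'$-admissible for $k'=k-\sum_i\lfloor\lambda_i\rfloor\leq n$. In particular, the sum of its coordinates is at most $n^2$.

We color it with $k'$ colors recursively, working in each component of the subgraph induced by the vertices of positive weight. If the component is claw-free and has a flat vertex, we lower the weight of this vertex by one and later restore it as in the proof of lemma \ref{lem-extend}. This only requires computing components and a shortest path. If it is claw-free and has no flat vertex, then it has no odd hole by lemma \ref{lem-flat}, so it satisfies \eqref{eq-P}. If it is not claw-free, it satisfies \eqref{eq-P} by lemma \ref{lem-p5} or \ref{lem-fork}. In these last two cases we remove the stable set of lemma \ref{lem-peel}, which is obtained from one convex combination. Each step lowers the total weight, so there are at most $n^2$ steps.
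\end{proof}

This algorithm relies on the ellipsoid method, and we do not know a combinatorial one. It would also be interesting to extend theorem \ref{thm-tree} to forests. We have not decided whether its statement i) holds when $T$ is the disjoint union of $P_4$ and $P_1$, or of $P_3$ and $P_2$.

\end{document}
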